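\documentclass[twoside]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{\bf An elementary proof that the horizontal velocity\\ of a water wave with vorticity is greatest at the crest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ovo}{\overline\Omega}
\newcommand{\mcs}{{\mathcal S}}
\newcommand{\mcb}{{\mathcal B}}
\newcommand{\hg}{\hat\Gamma}
\newcommand{\bdr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Varvaruca proved that the horizontal velocity in a periodic travelling
water wave is greatest at the highest crests when the vorticity function
is nonpositive and nondecreasing. We give a short proof which uses only
the first and second derivative tests and needs no assumption on the
shape of the profile. We then show, from the same identities, that the
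vorticity function need not be monotone.
\end{abstract}

\section{Introduction}

This note concerns the location of the maximal horizontal velocity in a
periodic gravity wave on a two-dimensional rotational flow of finite
depth.

An observer travelling with the wave sees a steady flow in a domain
$\Om=\{(x,y):0<y<\eta(x)\}$, with bed $\mcb=\{y=0\}$ and free surface
$\mcs=\{y=\eta(x)\}$. The velocity relative to this observer is
$(\psi_y,-\psi_x)$, where the stream function $\psi$ solves
\begin{subequations}\label{pb}
\begin{align}
&\Delta\psi=-\gamma(\psi)\quad\text{in }\Om,\label{p0}\\
&\psi=B\quad\text{on }\mcb,\label{p1}\\
&\psi=0\quad\text{on }\mcs,\label{p2}\\
&|\nabla\psi|^2+2gy=Q\quad\text{on }\mcs,\label{p3}\\
&\psi_y<0\quad\text{in }\Om.\label{p4}
\end{align}
\end{subequations}
Here $B,g,Q>0$ are constants and $\gamma:[0,B]\to\bdr$ is the vorticity
function. Constantin and Strauss \cite{CS04} derived (\ref{pb}) from the
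Euler equations and constructed continua of solutions along which
$\max_{\ovo}\psi_y$ comes arbitrarily close to zero. To learn where these
waves approach stagnation, one has to locate that maximum.

For irrotational waves it lies at the crest, see Toland \cite{T}.
Constantin and Strauss \cite[Theorem 4.1]{CS07} extended this to small
nonpositive constant vorticity. Varvaruca \cite[Theorem 2.3]{V08} proved
it whenever $\gamma\le0$ and $\gamma'\ge0$, for profiles with finitely
many strictly monotone arcs per period. His proof has three stages.
First, an analysis by cases of the Hessian of $\psi$ shows that the
pressure is least on $\mcs$. Next, $\psi_y$ is shown to be monotone on
each arc of the profile. Finally, the strong maximum principle, with a
reflection of $\psi$ and $\gamma$ when $\gamma(B)=0$, places the maximum
of $\psi_y$ on $\mcs$.

Later work offers a substitute for each stage. The pressure estimate
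follows from an elliptic equation of Sperb \cite[Section 5.2]{Sp}, as
shown in \cite[Theorem 3.1]{V09}. Hopf's lemma for that equation shows
that the pressure gradient does not vanish on $\mcs$, see \cite{WW} and
\cite[proof of Proposition 4.1]{CDWZ}. This in turn forces $\mcs$ to be
horizontal where $\psi_y|_\mcs$ is greatest, see the introduction of
\cite{ZB} and compare \cite[Lemma 3.2(iv)]{E}. A second use of Hopf's
lemma replaces the reflection \cite[Lemma 3.1(ii)]{E}.

We keep the order of the three stages, but carry them out by calculus
alone. The simplification comes from writing the Euler equations in terms
of the slope of the streamlines. They then form a system of
Cauchy--Riemann type, from which one reads off that the Laplacian of the
pressure is negative wherever its gradient vanishes. This one fact, used
on $\mcs$ as well as in $\Om$, gives both the pressure estimate and the
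nonvanishing of the pressure gradient on $\mcs$. Compared with
\cite{V08}, the analysis by cases, the decomposition of the profile, the
reflection and the strong maximum principle all disappear. Neither
Sperb's equation nor Hopf's lemma is needed in their place.

The same system also removes the hypothesis $\gamma'\ge0$, at the cost of
one integration by parts and one use of Hopf's lemma. We give this
extension last, since the proof of Varvaruca's theorem does not depend on
it.

\section{The Main Results}

As in \cite{V08}, we take $\gamma\in C^1([0,B])$, $\eta\in C^3(\bdr)$ and
$\psi\in C^3(\ovo)$, with $\eta>0$ and with $\eta$ and $\psi$ both
$2L$-periodic in $x$. Nothing else is required of $\eta$, and $\psi_y$ is
not assumed to be nonzero on the boundary. Put
\[
H=\max\eta,\qquad m=(Q-2gH)^{1/2},\qquad \hg(r)=\int_0^r\gamma(t)\,dt,
\]
so that $m$ is the relative speed at the highest points of $\mcs$. By
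Bernoulli's law,
\begin{equation}\label{r}
R=\tfrac12|\nabla\psi|^2+gy-\tfrac12Q+\hg(\psi)
\end{equation}
is the atmospheric pressure minus the pressure in the fluid. It vanishes
on $\mcs$.

The first result is the pressure estimate \cite[Theorem 2.1]{V08},
together with the complement usually obtained from Hopf's lemma.

\begin{theorem}\label{pres}
Let $\gamma\le0$ on $[0,B]$. Then $R\le0$ in $\ovo$, and $\nabla R\ne0$
at each point of $\mcs$ where $\psi_y\neq0$.
\end{theorem}

The second is the main theorem of \cite{V08}, Theorem 2.3 there, without
the restriction on the profile.

\begin{theorem}\label{main}
Let $\gamma\le0$ and $\gamma'\ge0$ on $[0,B]$. Then
$\max_{\ovo}\psi_y=-m$, and this value is taken at every point of maximal
height on $\mcs$.
\end{theorem}

The third result is, to our knowledge, new. Its estimate sharpens, for
nonpositive vorticity, the bound $|\nabla\psi|^2+2\hg(\psi)\ge m^2$ of
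\cite[Proposition 3.2]{V09}.

\begin{theorem}\label{ext}
The conclusion of Theorem \ref{main} holds under the sole hypothesis that
$\gamma\le0$ on $[0,B]$. If also $m>0$, then
\begin{equation}\label{sharp}
|\nabla\psi|^2+2\hg(\psi)\ge m^2\Bigl(1+\frac{\psi_x^2}{\psi_y^2}\Bigr)
\quad\text{in }\Om.
\end{equation}
\end{theorem}

Thus, for every nonpositive $\gamma$ for which the continuum of
\cite{CS04} exists, it contains waves with arbitrarily small relative
speed at the crest.

\section{Proofs of the Main Results}

Write $(u,v)=(\psi_y,-\psi_x)$, so that $u\le0$, $u_x+v_y=0$ and
$v_x-u_y=\gamma(\psi)$ in $\ovo$. Differentiating (\ref{r}) gives the
Euler equations
\begin{equation}\label{euler}
R_x=uu_x+vu_y,\qquad R_y-g=uv_x+vv_y.
\end{equation}
Wherever $u<0$, let $s=v/u$ be the slope of the streamline. Because
$u_x=-v_y$, the quotient rule turns (\ref{euler}) into
\begin{equation}\label{cr}
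R_x=-u^2s_y,\qquad R_y-g=u^2s_x.
\end{equation}
(With the flow angle $\arctan s$ in place of $s$, such relations are
classical. For their use in rigidity problems for steady flows, see
\cite{HN,GLXX}.) The boundary conditions give
\begin{align}
&v=v_x=0,\qquad R_y=g,\qquad u_y=-\gamma(B)&&\text{on }\mcb,\label{bed}\\
&v=\eta'u,\qquad u^2(1+\eta'^2)=Q-2g\eta\ge m^2&&\text{on }\mcs.\label{surf}
\end{align}
All the maxima considered below exist by periodicity.

\begin{proof}[Proof of Theorem \ref{pres}]
Consider a point of $\Om\cup\mcs$ at which $u<0$ and $\nabla R=0$. There
(\ref{cr}) gives $s_y=0$ and $s_x<0$. Since $|\nabla\psi|^2=u^2(1+s^2)$,
the $y$-derivative of (\ref{r}) at this point reads
\[
0=(1+s^2)uu_y+g+\gamma(\psi)u.
\]
As $\gamma(\psi)u\ge0$, we get $uu_y<0$. Hence, by (\ref{cr}),
\[
\Delta R=(u^2s_x)_y-(u^2s_y)_x=2uu_y\,s_x>0 .
\]
So the point is not a maximum of $R$ over $\ovo$, by the second
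derivative test along two perpendicular segments issuing from it into
$\Om$. (On $\mcs$, take the segments at $45^\circ$ to the inner normal.)

It follows that $R$ has no maximum in $\Om$. It has none on $\mcb$, where
$R_y=g>0$. Therefore its maximum is $0$, taken at every point of $\mcs$,
and the first paragraph shows that $\nabla R\neq0$ at those points of
$\mcs$ where $u<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{surf}), $u=-m$ at the points of maximal height, so we must show
that $u\le-m$ in $\ovo$. This is clear if $m=0$. Let $m>0$, so that $u<0$
on $\mcs$ by (\ref{surf}).

At a point where $u|_\mcs$ is greatest, (\ref{euler}) gives
\[
R_x=u(u_x+\eta'u_y)=0
\]
(the first equality is the surface identity of \cite{T,CS07}). Thus
$R_y\ne0$ there, by Theorem \ref{pres}. But $R_x+\eta'R_y=0$, because $R$
vanishes on $\mcs$. Hence $\eta'=0$ at this point, and (\ref{surf}) gives
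$u^2\ge m^2$ there. Using only $\gamma\le0$, we have shown that
\begin{equation}\label{top}
u\le-m\quad\text{on }\mcs.
\end{equation}

To pass to $\ovo$ we use the textbook perturbation $w=u+\eps e^y$, with
$\eps>0$. By (\ref{p0}) and (\ref{bed}),
\[
\Delta w=-\gamma'(\psi)u+\eps e^y>0\quad\text{in }\Om,\qquad
w_y=-\gamma(B)+\eps>0\quad\text{on }\mcb.
\]
So $w$ takes its maximum on $\mcs$, and $u\le w\le-m+\eps e^H$ in $\ovo$.
Letting $\eps\to0$ proves the theorem.
\end{proof}

The argument also shows that $u<-m$ at all other points of $\mcs$. If
$\eta$ is not constant, then $u$ is a nonconstant subharmonic function
with $u_y\ge0$ on $\mcb$, and the strong maximum principle and Hopf's
lemma give $u<-m$ in $\Om\cup\mcb$ as well.

\begin{proof}[Proof of Theorem \ref{ext}]
Again we may suppose that $m>0$, and (\ref{top}) still holds. Hopf's
lemma \cite[Lemma 3.4]{GT} states that if a function is subharmonic in a
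disc, $C^1$ on its closure, and strictly smaller in the disc than at some
boundary point, then its outer normal derivative at that point is
positive. Since $\Delta\psi\ge0$ and $\psi<B$ in $\Om$, it gives $u<0$ on
$\mcb$. Thus $u<0$ in $\ovo$, $s\in C^2(\ovo)$, and $s=0$ on $\mcb$.

Define
\[
F=(1+s^2)(u^2-m^2)+2\hg(\psi)=2(R-gy)+Q-m^2(1+s^2).
\]
The first expression and (\ref{top}) show that $F\ge0$ on $\mcs$. The
second and (\ref{cr}) show that
\begin{equation}\label{df}
\nabla F=2u^2(-s_y,s_x)-2m^2s\,\nabla s.
\end{equation}
Hence the Jacobian $F_ys_x-F_xs_y=2u^2|\nabla s|^2$ has one sign, and we
integrate it as in degree theory. Let $f=\min\{F,0\}$. Then
$f^2\in C^1(\ovo)$, $\nabla(f^2)=2f\nabla F$, and
\[
(f^2s_x)_y-(f^2s_y)_x=4fu^2|\nabla s|^2\le0.
\]
The integral of the left side over one period of $\Om$ is zero: $f=0$ on
$\mcs$, $s_x=0$ on $\mcb$, and the contributions of the two vertical
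sides cancel. Therefore $f\nabla s\equiv0$, and then
$\nabla(f^2)\equiv0$ by (\ref{df}). Since $f$ vanishes on $\mcs$, it
vanishes everywhere.

Thus $F\ge0$ in $\ovo$, which gives (\ref{sharp}). As $\hg\le0$, the
first expression for $F$ now yields $u^2\ge m^2$, that is, $u\le-m$ in
$\ovo$.
\end{proof}

\end{document}
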